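# Optimal Communication-Computation-Accuracy Trade-Off in Approximate Gradient Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate gradient coding lets a master node estimate a sum of partial gradients when too many workers straggle for exact recovery. In this paper, we determine its minimum worst-case error under linear encoding. Suppose that each of $N$ workers processes a fraction $r/N$ of the data and sends a vector $m$ times shorter than the gradient, and that any fraction $p$ of the workers may straggle. For $r\ge m$, we show that the optimum normalized squared error, over all data placements and all numbers of partitions, tends to
$$\frac{p}{p+\frac rm(1-p)}$$
as $N$ grows. One explicit code attains this value for every $p$, and also decodes exactly up to the optimal threshold of $r-m$ stragglers. The converse applies to heterogeneous workers and to nonlinear encoders of finite rate. For heterogeneous systems with large replication and small $p$, we show that the optimum error is asymptotically the number of stragglers divided by the product of the total computation and the total communication. We also determine the optimum up to a constant factor for quantized messages and for adversarial workers.

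## I. Introduction

Large models are usually trained by spreading the data over worker nodes, which report partial gradients to a master node. The time of an iteration depends on the load of each worker, on the length of its message, and on the slowest workers, called stragglers. Gradient coding [2] replicates the data so that the master need not wait for the stragglers.

For exact recovery, the trade-off is understood. With $s$ stragglers and messages $m$ times shorter than the gradient, replication $r=s+m$ is necessary and sufficient [3]. In [1], Jahani-Nezhad and Maddah-Ali extend this to arbitrary data placements and to $a$ adversarial workers, with $s+2a$ in place of $s$. The price of exactness is high. If a fraction $p$ of the workers may straggle, the average worker must process more than a fraction $p$ of the whole data set, however large the cluster is.

Approximate gradient coding, introduced in [4], avoids this price. For random stragglers, the error can decay exponentially in $r$ [5], [6], [8]. For worst-case stragglers and $m=1$, expander codes have error $O(p/(r(1-p)))$ [4]. Codes based on balanced incomplete block designs (BIBDs) [7] have the best known performance, and recent work aims to imitate them for more parameters [12]. A code that is nearly optimal in order for both kinds of stragglers is given in [9]. For $m>1$, a rational interpolation scheme is proposed in [1]. The first systematic constructions and a lower bound appear in [11], where the design of such codes is described as an open problem.

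The standard converse [4] lets the stragglers erase $\lfloor s/r\rfloor$ of the $K$ data partitions, which costs an error of $\lfloor s/r\rfloor/K$. For $K=N$ and $m=1$, this gives the order $p/r$, but not the value of the optimum. Moreover, the designer is free to increase $K$, and then the bound vanishes. It does not even rule out a worst-case error that is exponentially small in $r$. Lower bounds and optimal codes for a given load are posed as open questions in [10]. To our knowledge, the optimum error has not been determined even for $m=1$.

In this paper, we determine it for every $m$, whenever $r$ is small compared with the numbers of straggling and non-straggling workers. The key is a converse that does not involve $K$. We show that losing all copies of a typical partition costs the reciprocal of the *total communication*, however small that partition is. Applying this repeatedly gives a bound that an explicit code meets.

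### A. Summary of the Contributions

- We characterize the optimum trade-off among communication, computation and worst-case error for linear encoding. In particular, BIBD codes are asymptotically optimal among all linear codes with $m=1$ (Section III).
- We prove a converse for arbitrary placements, unequal loads and unequal message lengths. It also covers nonlinear encoders of finite rate (Subsection III-D).
- For heterogeneous systems, we give a code that meets this converse when the replication is large and $p$ is small. The same code has exponentially small error for random stragglers (Section IV).
- We obtain constant-factor characterizations for quantized messages and for adversarial workers (Section V).

### B. Notation

We write $[n]=\{1,\dots,n\}$. For a $d\times d$ matrix, $\tau(\mathbf M)=\operatorname{tr}(\mathbf M)/d$. For positive numbers $c_1,\dots,c_N$ and $\mathcal U\subseteq[N]$, we put $c(\mathcal U)=\sum_{n\in\mathcal U}c_n$, and $c^{(v)}$ is the sum of the $v$ largest $c_n$. The same notation is used for $\mu_1,\dots,\mu_N$. Finally, $H(p)=-p\ln p-(1-p)\ln(1-p)$.

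## II. Problem Formulation

The data set is split into $K$ equal partitions, with partial gradients $\mathbf g_1,\dots,\mathbf g_K\in\mathbb R^d$. The master wants $\mathbf g=\sum_k\mathbf g_k$. Worker $n\in[N]$ stores the partitions in $\Gamma_n\subseteq[K]$, and $\mathcal A_k=\{n:k\in\Gamma_n\}$ is the set of holders of partition $k$. Worker $n$ sends
$$\tilde{\mathbf g}_n=\mathcal E_n\big((\mathbf g_k)_{k\in\Gamma_n}\big).$$

Each worker has a *load* $\mu_n>0$ and a *communication budget* $c_n>0$. We require $|\Gamma_n|\le\mu_nK$. Unless stated otherwise, $\mathcal E_n$ is a linear map whose output has at most $c_nd$ real symbols. The total computation and total communication are
$$r=\sum_n\mu_n,\qquad \kappa=\sum_nc_n .$$
Thus the average replication is at most $r$. The encoders and the master may share a random seed that is independent of the gradients. The placement and the stragglers do not depend on the seed.

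Let $\mathcal F$ be the set of workers that respond. The error is
$$\epsilon(\mathcal F)=\frac1{Kd}\inf_{\mathcal H}\ \mathbb E\big\|\mathbf g-\mathcal H\big((\tilde{\mathbf g}_n)_{n\in\mathcal F}\big)\big\|^2,\tag{1}$$
where the infimum is over all decoders and the $\mathbf g_k$ are independent standard Gaussian vectors.

For linear encoders the best decoder is linear, so (1) is the usual least-squares error. For example, if $\tilde{\mathbf g}_n=\sum_kB_{kn}\mathbf g_k$, then $\epsilon(\mathcal F)=\frac1K\min_{\mathbf w}\|\mathbf B_{\mathcal F}\mathbf w-\mathbf 1\|^2$, as in [4], [5], [7]. For shorter messages, it is the Frobenius error of [11], normalized.

The worst-case error with $s$ stragglers is $\epsilon_s=\max_{|\mathcal F|=N-s}\epsilon(\mathcal F)$. We write $p=s/N$. The optimum $\epsilon^*$ is the infimum of $\epsilon_s$ over $K$, $d$, the placement and the linear encoders.

**Remark 1.** A linear code also gives a guarantee for every fixed choice of gradients. Write its error as $\sum_k\mathbf E_k\mathbf g_k$, so that $\epsilon(\mathcal F)=\frac1K\sum_k\tau(\mathbf E_k^T\mathbf E_k)$. Apply a shared uniformly random signed permutation to the coordinates before encoding, and undo it after decoding. The expected squared error becomes
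$$\sum_{k,l}\tau(\mathbf E_k^T\mathbf E_l)\langle\mathbf g_k,\mathbf g_l\rangle\le\epsilon(\mathcal F)\,K\sum_k\|\mathbf g_k\|^2,$$
by the Cauchy–Schwarz inequality.

## III. Optimal Approximate Gradient Coding Scheme

We first state the trade-off and the general converse. We then give an example, the achievable scheme, and the proof of the converse.

### A. Main Result

**Theorem 1.** *Let $r,m$ be positive integers with $r\mid N$, and let $0<s<N$. Suppose that $\mu_n=r/N$ and $c_n=1/m$ for all $n$, and put $\rho=r/m$. If $r\le m$, then*
$$\epsilon^*=1-\rho(1-p).\tag{2}$$
*If $r>m$, then*
$$(1-6\beta)\,\frac{p}{p+\rho(1-p)}\ \le\ \epsilon^*\ \le\ \frac{p}{p+\rho(1-p)},\qquad \beta=\sqrt{\frac r{\min\{s,N-s\}}}.\tag{3}$$
*One code achieves (2), or the upper bound in (3), for all $s$ simultaneously. It recovers $\mathbf g$ exactly whenever $s\le r-m$.*

The lower bound in (3) is a special case of the next theorem.

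**Theorem 2.** *Consider any placement and any linear encoders that respect the loads $\mu_n$ and budgets $c_n$. Let $L$ be a positive integer, and let $\theta\le r/(L+1)$ be the fraction of partitions with more than $L$ holders. Then, for $0<s<N$,*
$$\epsilon_s\ \ge\ (1-\theta)^2\frac{\Psi}{1+\Psi},\qquad\Psi=\sum_{v=N-s+2L}^{N}\frac1{\mu^{(v)}c^{(v)}}.\tag{4}$$
*The same bound holds for arbitrary measurable encoders in which worker $n$ sends at most $R_nd$ bits, with $c_n=2R_n\ln2$.*

**Remark 2.** In a large system with $\rho\ge1$, error $\epsilon$ requires
$$\frac rm\ge\frac p{1-p}\cdot\frac{1-\epsilon}{\epsilon},$$
and this is sufficient. Computation and communication therefore trade multiplicatively: halving the messages doubles the load. For exact recovery they trade additively, through $r=s+m$. For example, $r/m=11$ gives error $0.01$ against any $10\%$ of the workers, independently of $N$.

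**Remark 3.** The error formula for the BIBD codes of [7] can be written as $\frac{\epsilon_s}{1-\epsilon_s}=\frac{s(N-r)}{r(N-s)(N-1)}$. The lower bound in (3) does not need $r\mid N$. Hence these codes are asymptotically optimal for $m=1$ whenever $\beta\to0$.

**Remark 4.** Finding the worst straggler set is NP-hard [5]. This does not help a code to beat (4). For a deterministic linear code, our proof finds a set attaining (4) by solving $O(sK)$ least-squares problems.

### B. Motivating Example

Let $N=K=9$, $r=3$ and $m=d=2$. Index the partitions by $(x,y)\in\mathbb Z_3^2$, and split the workers into three groups of three. Worker $i$ of the first, second and third group stores the partitions with $x=i$, $y=i$ and $x+y=i$, respectively.

Let $\mathbf v_1,\mathbf v_2,\mathbf v_3$ be the unit vectors at angles $0^\circ,60^\circ,120^\circ$. A worker in group $j$ sends the inner product of $\mathbf v_j$ with the sum of its partial gradients. With one straggler, two groups are complete. They reveal two independent inner products with $\mathbf g$, so recovery is exact.

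Now let three workers straggle, and let $q_j$ be the surviving fraction of group $j$, so that $q_1+q_2+q_3=2$. The master multiplies each message from group $j$ by $\frac34\mathbf v_j$ and adds the results. The error is
$$1-\frac32+\frac9{16}\Big(1+\frac18\sum_{i\ne j}q_iq_j\Big)\le\frac14 .$$

Could a finer partition of the data do much better? Three stragglers can erase one partition, which directly accounts for an error of only $1/K$. However, Lemma 2 below shows that every linear code with these budgets and three copies of each partition has error at least $1/\kappa=2/9$, for every $K$.

### C. General Scheme

Let $\nu=N/r$. We arrange the workers in $r$ groups of size $\nu$ and label them $(j,i)\in[r]\times[\nu]$.

**Definition 1.** A *balanced code* consists of the following two objects.

1. An orthogonal array $(o_{kj})\in[\nu]^{K\times r}$ of strength two. That is, each column contains each symbol $K/\nu$ times, and each pair of columns contains each ordered pair of symbols $K/\nu^2$ times.
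2. Matrices $\mathbf V_1,\dots,\mathbf V_r\in\mathbb R^{d\times d/m}$ with orthonormal columns, whose projections $\mathbf P_j=\mathbf V_j\mathbf V_j^T$ satisfy $\tau(\mathbf P_i\mathbf P_j)=b$ for $i\ne j$. Here $b=0$ if $r\le m$, and $b=\frac{\rho-1}{m(r-1)}$ if $r>m$.

**Claim 1.** *A balanced code exists whenever $m\cdot r!$ divides $d$. For $r\ge m$, it can be chosen so that any $m$ of the vectors $\mathbf V_j^T\mathbf g$ determine $\mathbf g$.*

*Proof.* For the array, take all $\nu^r$ words as rows. If $r\le m$, choose the $\mathbf V_j$ with mutually orthogonal ranges.

For $r>m$, we use a harmonic tight frame (see [14]). Let $\mathbf z_j\in\mathbb C^m$ have entries $m^{-1/2}e^{\mathrm i\pi fj/r}$, where $f\in\{1-m,3-m,\dots,m-1\}$. Two distinct values of $f$ differ by $2l$ with $0<|l|<r$. Therefore $\sum_j\mathbf z_j\mathbf z_j^*=\rho\mathbf I_m$.

The Gram matrix of the $\mathbf z_j$ is real, because the values of $f$ are symmetric about zero. It has rank $m$, and its nonzero eigenvalues equal $\rho$. So it is also the Gram matrix of unit vectors $\mathbf v_1,\dots,\mathbf v_r\in\mathbb R^m$, and
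$$\sum_{i\ne j}\langle\mathbf v_i,\mathbf v_j\rangle^2=m\rho^2-r=r(\rho-1).$$
Any $m$ of the $\mathbf z_j$ form a scaled Vandermonde matrix with distinct nodes $e^{2\pi\mathrm ij/r}$. Hence any $m$ of the $\mathbf v_j$ are linearly independent.

Split the coordinates into $d/m$ chunks of length $m$. Assign a permutation $\sigma$ of $[r]$ to each chunk, using all permutations equally often. Let $\mathbf V_j$ be block diagonal, with the block $\mathbf v_{\sigma(j)}$ on that chunk. For $i\ne j$, the pair $(\sigma(i),\sigma(j))$ is uniform over pairs of distinct indices. Thus $\tau(\mathbf P_i\mathbf P_j)=\frac1m\cdot\frac{r(\rho-1)}{r(r-1)}=b$. The last assertion holds chunk by chunk. ∎

The scheme is as follows.

1. *Encoding Phase at the Worker Nodes:* Worker $(j,i)$ stores the partitions with $o_{kj}=i$, which form a fraction $r/N$ of the data. It sends the $d/m$ symbols
$$\tilde{\mathbf g}_{j,i}=\mathbf V_j^T\sum_{k:\,o_{kj}=i}\mathbf g_k .$$
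2. *Decoding Phase at the Master Node:* If at least $m$ groups are complete, the master sums the messages within each such group $j$ to get $\mathbf V_j^T\mathbf g$, and solves for $\mathbf g$. This always happens when $s\le r-m$.
3. *Final Result:* Otherwise, the master outputs
$$\hat{\mathbf g}=w\sum_{(j,i)\in\mathcal F}\mathbf V_j\tilde{\mathbf g}_{j,i},$$
where $w=1$ if $r\le m$, and $w=1/(p+\rho(1-p))$ if $r>m$.

*Proof of achievability in Theorem 1.* Let $q_j$ be the surviving fraction of group $j$. The average of the $q_j$ is $q=1-p$. Let $\xi_{kj}$ indicate that worker $(j,o_{kj})$ responds. Then $\hat{\mathbf g}=w\sum_k\sum_j\xi_{kj}\mathbf P_j\mathbf g_k$.

By the array property, the averages over $k$ of $\xi_{kj}$ and of $\xi_{ki}\xi_{kj}$, for $i\neq j$, are $q_j$ and $q_iq_j$. The error of $\hat{\mathbf g}$ is therefore
$$\frac1K\sum_k\tau\Big[\Big(\mathbf I-w\sum_j\xi_{kj}\mathbf P_j\Big)^2\Big]=1-2w\rho q+w^2\Big(\rho q+b\sum_{i\ne j}q_iq_j\Big).$$
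For $r\le m$, this equals $1-\rho q$. For $r>m$, we have $b>0$ and $\sum_{i\ne j}q_iq_j\le r(r-1)q^2$. So the error is at most
$$1-2w\rho q+w^2\rho q\,(p+\rho q).\tag{5}$$
For the chosen $w$, this equals $p/(p+\rho q)$. ∎

**Remark 5.** For $m=1$, the scheme is essentially the resolvable-design code of [7]. Coding across replicas to shorten messages is used in [13] for exact recovery. The new ingredient for $m>1$ is the balanced family of projections.

**Remark 6.** If $\nu\ge r$ is a prime power, the evaluations of all polynomials of degree at most one at $r$ points of $\mathbb F_\nu$ give an array with $K=\nu^2$. If $r$ is a prime power, the $r(r-1)$ affine permutations of $\mathbb F_r$ can replace all $r!$ permutations. A large $K$ adds no computation, since each worker needs only the total gradient of its stored data.

### D. Converse Proof of Theorems 1 and 2

Call a partition *light* if it has at most $L$ holders. Let $\mathcal L$ be the set of light partitions and $K'=|\mathcal L|=(1-\theta)K$. Since $\sum_k|\mathcal A_k|\le rK$, we have $\theta\le r/(L+1)$. We may assume that $K'>0$ and $s\ge 2L$, as (4) is otherwise trivial.

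Let a genie give the master the variable $W$, consisting of the seed and the gradients of all partitions that are not light. For random vectors in $\mathbb R^d$, define
$$\langle\mathbf X,\mathbf X'\rangle_*=\tfrac1d\,\mathbb E[\mathbf X^T\mathbf X'],$$
with norm $\|\cdot\|_*$. Let $Y_{\mathcal F}$ denote the messages from $\mathcal F$, and put
$$\mathbf Z=\sum_{k\in\mathcal L}\mathbf g_k,\qquad\mathbf Z_{\mathcal F}=\mathbb E[\mathbf Z\mid Y_{\mathcal F},W],\qquad x(\mathcal F)=\frac{\|\mathbf Z_{\mathcal F}\|_*^2}{K'}\in[0,1].$$
Conditional expectation is an orthogonal projection, and the genie can only help. Hence
$$\epsilon(\mathcal F)\ge(1-\theta)\big(1-x(\mathcal F)\big).\tag{6}$$

Fix $\mathcal F$, and let $\mathbf u_k=\mathbb E[\mathbf g_k\mid Y_{\mathcal F},W]$ for $k\in\mathcal L$. The first lemma bounds the total amount that the master learns about the individual partitions. It combines two standard facts: leverage scores sum to the rank, and mutual information controls the posterior mean of a Gaussian vector.

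**Lemma 1.** *For both kinds of encoders in Theorem 2, $\sum_{k\in\mathcal L}\|\mathbf u_k\|_*^2\le c(\mathcal F)$.*

*Proof.* Stack the light gradients into a standard Gaussian vector $\mathbf G$, which is independent of $W$. Stack the $\mathbf u_k$ into $\mathbf U=\mathbb E[\mathbf G\mid Y_{\mathcal F},W]$.

For linear encoders, given $W$, the messages are an affine function of $\mathbf G$ of rank at most $c(\mathcal F)d$. So $\mathbf U$ is the orthogonal projection of $\mathbf G$ onto a subspace of at most that dimension, and $\mathbb E\|\mathbf U\|^2\le c(\mathcal F)d$.

For finite-rate encoders, note that a distribution with mean $\mathbf y$ has relative entropy at least $\|\mathbf y\|^2/2$ from the standard Gaussian. This is the Donsker–Varadhan inequality with the test function $\mathbf G\mapsto\mathbf y^T\mathbf G$. Apply it to the conditional law of $\mathbf G$ and average. With information measured in nats,
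$$\mathbb E\|\mathbf U\|^2\le2I(\mathbf G;Y_{\mathcal F}\mid W)\le2d\ln2\sum_{n\in\mathcal F}R_n=c(\mathcal F)d.\qquad∎$$

The second lemma is the main step.

**Lemma 2.** *For every nonempty $\mathcal F$,*
$$\frac1{K'}\sum_{k\in\mathcal L}\big(x(\mathcal F)-x(\mathcal F\setminus\mathcal A_k)\big)\ \ge\ \frac{x(\mathcal F)^2}{c(\mathcal F)}.$$

*Proof.* Write $\mathcal F_k=\mathcal F\setminus\mathcal A_k$. No worker in $\mathcal F_k$ stores partition $k$, so $\mathbf Z_{\mathcal F_k}$ is independent of $\mathbf g_k$. It is also a function of $(Y_{\mathcal F},W)$. Therefore
$$\langle\mathbf Z_{\mathcal F_k},\mathbf u_k\rangle_*=\langle\mathbf Z_{\mathcal F_k},\mathbf g_k\rangle_*=0 .$$
Since $\sum_k\mathbf u_k=\mathbf Z_{\mathcal F}$, the Cauchy–Schwarz inequality and Lemma 1 give
$$K'x(\mathcal F)=\sum_{k\in\mathcal L}\langle\mathbf Z_{\mathcal F}-\mathbf Z_{\mathcal F_k},\mathbf u_k\rangle_*\le\Big(\sum_{k\in\mathcal L}\|\mathbf Z_{\mathcal F}-\mathbf Z_{\mathcal F_k}\|_*^2\Big)^{1/2}c(\mathcal F)^{1/2}.$$
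Finally, $\mathbf Z_{\mathcal F_k}$ is an orthogonal projection of $\mathbf Z_{\mathcal F}$, so $\|\mathbf Z_{\mathcal F}-\mathbf Z_{\mathcal F_k}\|_*^2=K'(x(\mathcal F)-x(\mathcal F_k))$. Squaring the last display proves the lemma. ∎

*Proof of Theorem 2.* Put $\phi(v)=1/(\mu^{(v)}c^{(v)})$, which is decreasing in $v$. Suppose that $|\mathcal F|=n$ and $x(\mathcal F)>0$, and let $j_k=|\mathcal A_k\cap\mathcal F|$. Then $\sum_{k\in\mathcal L}j_k\le K\mu(\mathcal F)$, and the terms of Lemma 2 with $j_k=0$ vanish. Hence some light partition $k$ has $1\le j_k\le L$ and
$$x(\mathcal F)-x(\mathcal F_k)\ge(1-\theta)\,j_k\,\phi(n)\,x(\mathcal F)^2 .$$
If $x(\mathcal F_k)>0$, dividing by $x(\mathcal F)x(\mathcal F_k)\le x(\mathcal F)^2$ gives
$$\frac1{x(\mathcal F_k)}-\frac1{x(\mathcal F)}\ge(1-\theta)\,j_k\,\phi(n).\tag{7}$$

Start from $\mathcal F=[N]$. As long as at most $s-L$ workers have been removed, replace $\mathcal F$ by such a set $\mathcal F_k$. At most $s$ workers are ever removed. The error can only increase when more workers straggle, so every set in this process satisfies $\epsilon_s\ge\epsilon(\mathcal F)$. If $x$ reaches zero, then (6) already implies (4). Otherwise, the process stops with $|\mathcal F|\le N-s+L-1$.

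To the step from $n$ to $n-j$ workers, assign the $j$ integers $v\in\{n-j+L,\dots,n-1+L\}$. Each of them is at least $n$, so $\phi(n)\ge\phi(v)$ whenever $v\le N$. Different steps receive disjoint sets of integers, and together these sets cover $\{N-s+2L,\dots,N\}$.

Summing (7) over the steps and using $x([N])\le1$, the final set satisfies $1/x(\mathcal F)\ge1+(1-\theta)\Psi$. By (6),
$$\epsilon_s\ge(1-\theta)\frac{(1-\theta)\Psi}{1+(1-\theta)\Psi}\ge(1-\theta)^2\frac\Psi{1+\Psi}.\qquad∎$$

*Proof of the converse in Theorem 1.* Consider any system with $\mu_n=r/N$ and $c_n=c$, and write $\rho=rc$. We may assume $\beta<1/6$. Take $L=\lfloor\beta\min\{s,N-s\}\rfloor$, so that $\theta\le\beta$. Since $\mu^{(v)}c^{(v)}=\rho v^2/N$,
$$\Psi\ge\frac N\rho\Big(\frac1{N-s+2L}-\frac1N\Big)=\frac{s-2L}{\rho(N-s+2L)}\ge\frac{1-2\beta}{1+2\beta}\cdot\frac p{\rho(1-p)} .$$
Also, $(1-\beta)^2\frac{1-2\beta}{1+2\beta}\ge(1-2\beta)^3\ge1-6\beta$. Theorem 2 therefore gives
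$$\epsilon_s\ge(1-6\beta)\frac p{p+rc(1-p)}\qquad\text{for every }c>0.\tag{8}$$
Taking $c=1/m$ proves the lower bound in (3).

For (2), fix the seed and write the optimal estimate as $\sum_k\mathbf M_k\mathbf g_k$. The rank of $\mathbf M_k$ is at most $|\mathcal A_k\cap\mathcal F|d/m$, and $\|\mathbf I-\mathbf M_k\|_F^2\ge d-\operatorname{rank}\mathbf M_k$. Thus
$$\epsilon(\mathcal F)\ge1-\frac1{Km}\sum_k|\mathcal A_k\cap\mathcal F|\ge1-\rho(1-p).\qquad∎$$

## IV. Heterogeneous Distributed Systems

We now allow unequal loads and unequal rational budgets, including messages longer than the gradient. For an integer $h\ge1$, call a system *$h$-bounded* if $N\mu_n/r$ and $c_n$ lie in $[1/h,h]$ for every $n$. Define
$$\lambda=\mu^{(s)}/r,\qquad\kappa_s=\kappa-c^{(s)} .$$
These are the largest share of the computation that can be lost and the smallest total communication that can survive.

**Theorem 3.** *Fix $h$ and $p,\delta\in(0,1)$. There is an $r_0$ such that, for every $r\ge r_0$ and all sufficiently large $N$, every $h$-bounded system with $s=pN$ satisfies*
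$$(1-\delta)\frac s{r\kappa}\ \le\ \epsilon^*\ \le\ (1+\delta)\frac{NH(p)}{r\kappa_s\ln(1/\lambda)} .\tag{9}$$
*The code achieving the upper bound also has average error at most $\lambda^{(1-\delta)r}$ over uniformly random sets of $s$ stragglers.*

**Remark 7.** We have $\lambda\le hp$ and $\kappa_s\ge(1-h^2p)\kappa$. So the ratio of the two bounds tends to one as $p,\delta\to0$, and in this regime
$$\epsilon^*\sim\frac{s}{(\sum_n\mu_n)(\sum_nc_n)} .$$
Only the two totals matter. In particular, the workers that compute the most need not be those that communicate the most.

**Remark 8.** In a homogeneous system, $\lambda=p$. For large $r$, the upper bound in (9) then exceeds (8) by a factor approaching $H(p)/(p\ln(1/p))$, which is at most $2$ for $p\le1/2$. The error for random stragglers is $p^{(1-o(1))r}$, and this exponent is optimal [5], [8]. Order-optimality in both models, for $K=N$ and $c_n=1$, is due to [9].

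The scheme is a sparse random erasure code, in the spirit of [6], [9], [15]. Fix a small $\eta>0$, and choose $d$ so that all $c_nd$ are integers. For $\mathcal T\subseteq[K]$, write $\mathcal A(\mathcal T)=\bigcup_{k\in\mathcal T}\mathcal A_k$.

1. *Data Placement:* Let $K=\lfloor(1-\eta)\kappa_s\rfloor$. Give worker $n$ a total of $\lfloor\mu_nK\rfloor$ slots, and let $M$ be the number of all slots. Each partition draws $\ell=\lfloor M/K\rfloor$ slots, all draws being uniform and without replacement. The partition is stored by the owners of its slots.
2. *Encoding Phase at the Worker Nodes:* Worker $n$ sends $c_nd$ generic linear combinations of the coordinates of its partial gradients.
3. *Decoding Phase at the Master Node:* The master picks $\mathcal T^*$ maximizing $|\mathcal T|-c(\mathcal A(\mathcal T)\cap\mathcal F)$. From the messages of $\mathcal F\setminus\mathcal A(\mathcal T^*)$, it solves for every $\mathbf g_k$ with $k\notin\mathcal T^*$.
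4. *Final Result:* The master outputs $\sum_{k\notin\mathcal T^*}\mathbf g_k$, which has error $|\mathcal T^*|/K$.

*Proof of Theorem 3.* For the lower bound, apply Theorem 2 with $L=\lfloor\sqrt N\rfloor$. Then $\theta\to0$ and $\Psi\ge(s-2L)/(r\kappa)$. Moreover, $s/(r\kappa)\le h/r$ is small for large $r$. This gives the left side of (9).

For the upper bound, implicit constants depend only on $p,h,\eta$, and $o(1)$ refers to $N\to\infty$. Note that $K=\Theta(N)$, $rK-N\le M\le rK$, $\ell=r-O(1)$, and $p\le\lambda\le1-(1-p)/h$.

*Decodability.* For $\mathcal T$ disjoint from $\mathcal T^*$, comparing $\mathcal T^*\cup\mathcal T$ with $\mathcal T^*$ gives
$$c\big((\mathcal A(\mathcal T)\setminus\mathcal A(\mathcal T^*))\cap\mathcal F\big)\ge|\mathcal T| .$$
By Hall's theorem, the coordinates of the gradients outside $\mathcal T^*$ can be matched to distinct symbols in which they appear, sent by workers in $\mathcal F\setminus\mathcal A(\mathcal T^*)$. These symbols involve no gradient from $\mathcal T^*$. The determinant of the matched system is a nonzero polynomial in the encoding coefficients. There are finitely many sets $\mathcal F$, so one choice of coefficients works for all of them.

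Call $\mathcal T$ *deficient* for $\mathcal F$ if $c(\mathcal A(\mathcal T)\cap\mathcal F)\le|\mathcal T|$. Comparison with the empty set shows that $\mathcal T^*$ is deficient. It remains to bound the size of deficient sets.

*Small sets.* Fix $\mathcal F$ of size $N-s$ and $\mathcal T$ of size $t\le\gamma K$, where $\gamma>0$ is a constant chosen below. Expose the $\ell t$ draws of $\mathcal T$ one at a time. Call a draw *fresh* if it hits a worker of $\mathcal F$ that these draws have not hit before. If $\mathcal T$ is deficient, there are at most $ht$ fresh draws.

As long as at most $ht$ draws have been fresh, the next one fails to be fresh with conditional probability at most
$$\frac{\lambda rK+ht\cdot hrK/N}{M-\ell t}\le\frac{\lambda+h^3\gamma}{1-N/(rK)-\gamma}\le\lambda^{1-\eta}.$$
The last inequality holds for small $\gamma$ and large $r$. We take a union bound over $\mathcal T$ and over the positions of $(\ell-h)t$ draws that are not fresh. For large $r$,
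$$\Pr[\text{some set of size }t\text{ is deficient for }\mathcal F]\le\binom Kt\binom{\ell t}{ht}\lambda^{(1-\eta)(\ell-h)t}\le\Big(\frac Kt\lambda^{(1-2\eta)r}\Big)^t.\tag{10}$$

*Large sets.* A set $\mathcal U$ of workers with $c(\mathcal U)\ge\eta\kappa_s$ has at least $\eta(1-p)N/h^2$ members. For large $r$, it therefore owns at least a fraction $\zeta=\eta(1-p)/(2h^3)$ of the slots. The probability that some such $\mathcal U$ is disjoint from $\mathcal A(\mathcal T)$, for some $|\mathcal T|>\gamma K$, is at most $2^{N+K}(1-\zeta)^{\ell\gamma K}$. This is $o(1)$ for large $r$.

Outside this event, every $\mathcal T$ with $|\mathcal T|>\gamma K$ satisfies $c(\mathcal A(\mathcal T)\cap\mathcal F)>(1-\eta)\kappa_s\ge K$ for all $\mathcal F$ of size $N-s$. So no large set is deficient.

*Worst-case stragglers.* Put
$$t_0=\frac{NH(p)}{(1-4\eta)\,r\ln(1/\lambda)} .$$
For $t\ge t_0$, we have $K/t=O(r)$, which is at most $\lambda^{-\eta r}$ for large $r$. So (10) is at most $\lambda^{(1-3\eta)rt}$. Summing over $t\ge t_0$ and over the at most $e^{NH(p)}$ sets $\mathcal F$ gives at most $2e^{-\eta NH(p)}=o(1)$. Hence $\epsilon_s\le t_0/K$ with probability $1-o(1)$. For small $\eta$, this is the right side of (9).

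*Random stragglers.* For $t\ge t_1=\lambda^{(1-3\eta)r}K$, the bound (10) is at most $\lambda^{\eta rt}$. Its sum over these $t$ is $o(1)$. By Markov's inequality, with probability $1-o(1)$, only an $o(1)$ fraction of the sets $\mathcal F$ have a deficient set of size at least $t_1$. The average error is then at most $\lambda^{(1-3\eta)r}+o(1)\le\lambda^{(1-\delta)r}$, provided that $4\eta\le\delta$.

All these events hold together for some placement. ∎

## V. Quantized Messages and Adversarial Worker Nodes

In this section $\mu_n=r/N$. The parameters $r$, $m$ and $p\in(0,1)$ are fixed, and $N\to\infty$ with $r\mid N$. We write $q=1-p$.

### A. Quantized Messages

Let $\epsilon^*_{\rm bit}$ be the optimum worst-case error over *all* encoders, linear or not, that send $d/m$ bits per worker.

**Corollary 1.** *For $r>m$, with $\rho=r/m$ and $\omega=\pi/2-1$,*
$$\frac p{p+2\rho q\ln2}-o(1)\ \le\ \epsilon^*_{\rm bit}\ \le\ \frac{p+\omega}{p+\omega+\rho q}+o(1).$$

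*Proof.* The lower bound is (8) with $c=(2\ln2)/m$.

For the upper bound, use the code of Claim 1 and send only the sign of each symbol $y\sim\mathcal N(0,K/\nu)$. The master forms $\hat{\mathbf g}$ with $y$ replaced by $y+e=\sqrt{\pi K/(2\nu)}\,\operatorname{sgn}y$. Then $\mathbb E[ey]=0$ and $\mathbb Ee^2=\omega K/\nu$. By joint Gaussianity, $e$ is uncorrelated with all the gradients.

Different chunks contribute to orthogonal coordinates of $\hat{\mathbf g}$. In one chunk, the symbols of two different workers have a correlation coefficient $t$ with $|t|\le1/\nu$. By the arcsine law, their quantization errors satisfy $|\mathbb E[ee']|=\frac K\nu|\arcsin t-t|\le K\nu^{-4}$. So quantization adds at most
$$\frac{w^2}{m\nu}\big(\omega Nq+N^2\nu^{-3}\big)=w^2\omega\rho q+o(1)$$
to (5). Taking $w=1/(p+\omega+\rho q)$ completes the proof. ∎

Thus, for fixed $p$, the error is of order $m/r$ for unrestricted encoders as well.

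### B. Adversarial Worker Nodes

Let $m=1$. In addition to the $s$ stragglers, let $a$ workers send arbitrary messages, and now put $p=(s+2a)/N$. The master estimates $\bar{\mathbf g}=\mathbf g/K$. It knows only that the gradients are *admissible*, meaning that
$$\frac1K\sum_k\|\mathbf g_k-\bar{\mathbf g}\|^2\le1 .$$
This is the usual heterogeneity condition in robust learning [16]. Redundancy is known to reduce the error in that setting [17].

Let $\Delta^*$ be the infimum, over deterministic linear codes and arbitrary decoders, of the squared error for the worst admissible gradients and the worst attack.

**Corollary 2.** $\displaystyle(1-o(1))\frac{s+2a}{r(N-s-2a)}\le\Delta^*\le\frac{2(s+2a)}{r(N-s-2a)}$.

*Proof.* For the upper bound, use the balanced code with $\mathbf V_j=\mathbf I$. Consider all admissible tuples that agree with all but at most $a$ of the received messages. The true tuple is one of them. Half the difference of two such tuples is an admissible tuple $\mathbf y$ whose messages vanish on a set $\mathcal F$ of size $N-s-2a$.

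For this set, let $\alpha_k=\sum_j\xi_{kj}/(rq)$. Then $\sum_k\alpha_k\mathbf y_k=\mathbf 0$. The $\alpha_k$ have mean one and variance $\sum_jq_j(1-q_j)/(rq)^2\le p/(rq)$. Hence
$$\bar{\mathbf y}=\frac1K\sum_k(1-\alpha_k)(\mathbf y_k-\bar{\mathbf y}),\qquad\text{so}\qquad\|\bar{\mathbf y}\|^2\le\frac p{rq}.$$
The candidate means thus form a set of diameter at most $2\sqrt{p/(rq)}$. By Jung's theorem, a Euclidean set of diameter $D$ lies in a ball of radius $D/\sqrt2$. The master outputs the center of this ball.

For the lower bound, (8) gives a set $\mathcal F$ of size $N-s-2a$ with $\epsilon(\mathcal F)\ge(1-o(1))p/(p+rq)$. Let $\Pi$ be the orthogonal projection onto the tuples whose messages vanish on $\mathcal F$. Let $\mathbf f_i$ be the tuple in which every gradient is the $i$th unit vector. Then $\epsilon(\mathcal F)=\frac1{Kd}\sum_i\|\Pi\mathbf f_i\|^2$.

So some $\mathbf y=\Pi\mathbf f_i$ has $\|\mathbf y\|^2=\langle\mathbf y,\mathbf f_i\rangle=K\epsilon'$ with $\epsilon'\ge\epsilon(\mathcal F)$. It follows that
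$$\|\bar{\mathbf y}\|\ge\epsilon',\qquad\frac1K\sum_k\|\mathbf y_k-\bar{\mathbf y}\|^2\le\epsilon'(1-\epsilon').$$
After rescaling, $\mathbf y$ is admissible and $\|\bar{\mathbf y}\|^2\ge\epsilon'/(1-\epsilon')$. If $\epsilon'=1$, its mean can be made arbitrarily large.

We finish with the confusion argument of [1]. Let $s$ of the workers outside $\mathcal F$ straggle. Let $a$ of the others report according to $\mathbf y$, and the remaining $a$ according to $-\mathbf y$. Both tuples are consistent with what the master receives, so its squared error on one of them is at least $\|\bar{\mathbf y}\|^2$. ∎

## VI. Conclusion

We determined the optimum worst-case error of linear approximate gradient coding in large homogeneous systems, for every load $r/N$ with $r$ a fixed integer, every message length $d/m$, and every straggler fraction. One code attains this error and is also optimal for exact recovery. The converse is independent of the number of partitions, and it extends to heterogeneous systems, finite-rate encoders and adversarial workers.

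Three cases are not settled exactly. The bounds in (3) do not meet when $\min\{s,N-s\}$ is comparable to $r$. For heterogeneous workers, or messages longer than the gradient, our bounds meet only for large $r$ and small $p$. The constant factors in Section V remain open.
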